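\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{definition}[thm]{Definition}

\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Loss}{\mathrm{Loss}}
\newcommand{\Gain}{\mathrm{Gain}}
\newcommand{\Score}{\mathrm{Score}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\htau}{\hat\tau}
\newcommand{\hphi}{\hat\phi}

\title{Pandora Box Problem with Nonobligatory Inspection:\\ Strong Hardness and a Dichotomy by Support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Pandora box problem with nonobligatory inspection (PNOI), an agent pays to learn the values of independent options and finally selects one, inspected or not. Fu, Li and Liu proved that PNOI is $\NP$-hard and has a PTAS. Their reduction uses three-point distributions and exponentially small probabilities, so it settles neither the two-point case nor the existence of an FPTAS.

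We show that PNOI is strongly $\NP$-hard, and has no FPTAS unless $\PP=\NP$, even when every box holds either $0$ or a single positive value. If two-point distributions use only $k$ distinct high values, we compute an optimal policy in time $(1+n/k)^k$ times a polynomial. Under the Exponential Time Hypothesis, an exponent linear in $k$ is necessary. We also prove strong $\NP$-hardness over any three fixed values. Together these results determine the complexity of PNOI for every finite set of values and every bound on the support size.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The Pandora box problem of Weitzman~\cite{Wei79} is the basic model of search when information has a price. There are $n$ boxes with independent values from known distributions, and paying $c_i$ reveals the value $v_i$ of box~$i$. An agent opens boxes one at a time and keeps one of them. She wants to maximize the expected value kept minus the expected amount paid. Weitzman found that each box can be summarized by one number, its index, and that it is optimal to open the boxes by decreasing index.

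If the agent may also keep a box that she has not opened, we obtain \emph{Pandora's problem with nonobligatory inspection} (PNOI), studied by Guha, Munagala and Sarkar~\cite{GMS08} and by Doval~\cite{Dov18}. Index rules are no longer optimal. Fu, Li and Liu~\cite{FLL23} proved that PNOI is $\NP$-hard when all values lie in $\{0,\frac12,1\}$. They, and independently Beyhaghi and Cai~\cite{BC23}, gave a polynomial-time approximation scheme (PTAS). When all values lie in $\{0,1\}$, the problem is solvable in polynomial time~\cite{GMS08}.

These results leave two gaps. First, the reduction in~\cite{FLL23} starts from Partition and needs exponentially small probabilities. It is compatible with a fully polynomial scheme (FPTAS), and Fu et al.\ ask whether one exists. Second, between the easy case and the hard case lie the \emph{two-point} instances, in which each box has its own low and high value. These include the binary prizes studied by Doval~\cite{Dov18}, where only the low value is shared. To our knowledge their complexity was unknown.

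In this work we close both gaps. Throughout, $N$ denotes the length of the input.

\begin{thm}[Two-point distributions]
\label{thm:two}
Consider PNOI instances in which every distribution has at most two points in its support.
\begin{enumerate}[(a)]
\item The problem is strongly $\NP$-hard and has no FPTAS unless $\PP=\NP$, even if all low values are~$0$.
\item If there are $k$ distinct high values, an optimal policy can be computed in time $(1+n/k)^k\,\poly(N)$. The low values may be arbitrary.
\item Under the Exponential Time Hypothesis (ETH), there is no $(1-\epsilon)$-approximation in time $f(k)\,(N/\epsilon)^{o(k)}$ for any computable $f$, even if there are only $k$ distinct values in all. In particular, there is no exact algorithm with running time $f(k)N^{o(k)}$.
\end{enumerate}
\end{thm}

\begin{thm}[Dichotomy]
\label{thm:dichotomy}
Fix a finite set $\mathcal V$ of nonnegative rationals and an integer $s\ge1$. Consider PNOI instances in which every distribution is supported on at most $s$ points of $\mathcal V$. If $\min\{s,|\mathcal V|\}\le2$, the problem is solvable in polynomial time. Otherwise it is strongly $\NP$-hard and has no FPTAS unless $\PP=\NP$.
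\end{thm}

The hardness theorem of~\cite{FLL23} is thus strengthened in two ways. It holds in the strong sense on the same class of instances, and it holds for support size two, which is the smallest size with any uncertainty. The table summarizes the picture.

\begin{center}
\begin{tabular}{lll}
\toprule
Instances & Earlier & This paper\\
\midrule
two-point, values $\{0,1\}$ & polynomial~\cite{GMS08} & \\
two-point, $k$ values & open & $N^{O(k)}$, tight under ETH\\
two-point, arbitrary values & open & strongly $\NP$-hard, no FPTAS\\
three-point, three values & $\NP$-hard~\cite{FLL23} & strongly $\NP$-hard, no FPTAS\\
\bottomrule
\end{tabular}
\end{center}

\paragraph{Hardness with Three Values.}
Both of our reductions start from an idea of~\cite{FLL23}. One box is expensive to inspect and is saved for last, so that a policy is specified by an ordering of the other boxes. In~\cite{FLL23}, one further box acts as a separator, whose best position splits the rest evenly. We use many separators, each tuned to prefer a different amount of probability mass in front of it. This gives a reduction from 3-Partition with an inverse-polynomial gap.

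\paragraph{Hardness for Two-Point Distributions.}
Separators need the third value, and the two-point case calls for a different construction. We view a box as the interval from its index to its high value. When the high values are unlikely, the payoff is governed by pairwise preferences between intervals, and these preferences can be cyclic.

Our main gadget is a sequence of \emph{walls}, each made of boxes that are much more likely to hold their high values than the remaining boxes are. The walls keep a fixed order, and they confine every remaining box to two prescribed gaps between walls. The remaining boxes then interact through a quadratic function, which we arrange to be a sum of squares that vanishes exactly on cliques. The same values can be reused along the sequence, so $k$-Clique needs only $O(k)$ of them.

\paragraph{An Exact Algorithm.}
For two-point distributions we show that the low values can be removed from the objective. We then prove that boxes with the same high value can be sorted, even when other boxes lie between them. What remains is to merge $k$ sorted lists, which dynamic programming does.

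\subsection{Additional Related Works}

Optimal PNOI policies have a two-phase form, which places the decision problem in $\NP$~\cite{GMS08,FLL23,BC23}. Our hardness results therefore give strong $\NP$-completeness. Simple policies with constant guarantees appear in~\cite{GMS08,BK19}, and in~\cite{SD24} for the minimization version. The PTASs of~\cite{FLL23,BC23} rest on a framework of Fu, Li and Xu~\cite{FLX18}, and Beyhaghi, Han and Luqman~\cite{BHL26} recently extended them to multiple selections. See~\cite{BCsurvey} for a survey.

Agrawal, Sethuraman and Zhang~\cite{ASZ20} studied the role of support size in choosing the order for optimal stopping. That problem is polynomial for two-point distributions and $\NP$-hard for three-point distributions, so the boundary for PNOI lies lower. Zhang, Liu and Wang~\cite{ZLW26} prove $\NP$-hardness with two-point values for a different problem, that of a seller who sets the inspection fees.

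\section{Preliminaries}
\label{sec:prelim}

Box $i$ has a cost $c_i\ge0$ and a value $v_i\ge0$ with finite support, and all data are rational. A policy opens boxes adaptively and ends by taking one box, open or closed. We write $\OPT$ for the largest expected payoff. An algorithm is required to report the expected payoff of its policy. For policies in the two-phase form of~\cite{FLL23,BC23}, this payoff can be computed in polynomial time.

\paragraph{Weitzman's Index-based Policy.}
Write $x_+=\max\{x,0\}$. The \emph{index} $\tau_i$ is the least solution of $\E(v_i-\tau_i)_+=c_i$. Let $\kappa_i=\min\{v_i,\tau_i\}$, so that $c_i=\E[v_i-\kappa_i]$. For a set $S$ of boxes and $y\ge0$, put
\[
W(S,y)=\E\max\Bigl\{y,\ \max_{j\in S}\kappa_j\Bigr\},\qquad \phi_S(y)=W(S,y)-y,\qquad W(S)=W(S,0).
\]
The \emph{index policy} opens the closed box of largest index for as long as that index exceeds the best value in hand. It then takes that value.

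\begin{thm}[\cite{Wei79,KWW16}]
\label{thm:index}
Suppose the boxes in $S$ are closed, a value $y\ge0$ is in hand, and closed boxes may not be taken. Then the index policy is optimal, and its expected payoff is $W(S,y)$.
\end{thm}

In particular, writing $S-i$ for $S\setminus\{i\}$,
\begin{equation}
\label{eq:W}
-c_i+\E\,W(S-i,\max\{y,v_i\})\le W(S,y)\qquad(i\in S).
\end{equation}

\paragraph{Structure of Optimal Policies.}
Let $U(S,y)$ be the optimal payoff in the same situation when closed boxes may be taken, and let $U(S)=U(S,0)$. Then
\begin{equation}
\label{eq:bellman}
U(S,y)=\max\Bigl\{y,\ \max_{i\in S}\E v_i,\ \max_{i\in S}\bigl(-c_i+\E\,U(S-i,\max\{y,v_i\})\bigr)\Bigr\}.
\end{equation}
We use the structure theorem in the following form, due to Beyhaghi and Cai; see also~\cite{GMS08,FLL23}. A short proof is in Appendix~\ref{app:prelim}.

\begin{lemma}[\cite{BC23}]
\label{lem:structure}
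$U(S,y)=\max\{W(S,y),U(S)\}$.
\end{lemma}

\paragraph{Gap Reductions.}
Call a class of instances \emph{gap-hard} if some $\NP$-hard problem has a polynomial-time reduction of the following kind. It outputs an instance of the class with values and costs in $[0,1]$, a rational threshold $\Theta$, and a gap $\gamma>0$ with $1/\gamma$ polynomially bounded. Yes-inputs give $\OPT\ge\Theta$, and no-inputs give $\OPT\le\Theta-\gamma$.

Since $\OPT\le1$, a $(1-\gamma/2)$-approximation distinguishes the two cases. So a gap-hard class has no FPTAS unless $\PP=\NP$. The gap also survives rounding all data in our instances to a common polynomial denominator, which gives strong $\NP$-hardness (Appendix~\ref{app:prelim}).

\section{Hardness of PNOI}
\label{sec:hardness}

This section proves two theorems.

\begin{thm}
\label{thm:three}
For every rational $\nu\in(0,1)$, the instances with values in $\{0,\nu,1\}$ are gap-hard.
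\end{thm}

For $\nu=\frac12$, the instances we build have positive costs, positive probabilities of the value $1$, means below $\frac12$, and indices at least $\frac12$. They therefore belong to the class called LCLRS3 in~\cite{FLL23}.

\begin{thm}
\label{thm:clique}
The instances in which each box $i$ has support $\{0,h_i\}$ are gap-hard. The reduction is from Clique, and it maps an input $(G,k)$ to an instance with at most $6k+10$ distinct values.
\end{thm}

Theorem~\ref{thm:clique} gives Theorem~\ref{thm:two}(a). Under ETH, $k$-Clique on $n$ vertices has no $f(k)n^{o(k)}$-time algorithm for any computable $f$~\cite{CHKX06}. The size and the inverse gap in Theorem~\ref{thm:clique} are bounded by a fixed polynomial, so Theorem~\ref{thm:two}(c) follows as well.

Theorem~\ref{thm:three} gives the hard half of Theorem~\ref{thm:dichotomy}. Indeed, scaling all values and costs scales $\OPT$, and adding a constant to all values adds that constant to $\OPT$. In this way $\{0,\nu,1\}$, for a suitable $\nu$, is mapped onto any three given values.

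\subsection{Normal Policies and Their Payoffs}

Both reductions produce instances of the following kind.

\begin{definition}
An instance with boxes $1,\dots,n$ and one further box $b$ is \emph{dilute} if, for some $\lambda\in(0,1)$:
\begin{enumerate}[(i)]
\item all values lie in $\{0\}\cup[\lambda,1]$, and all indices are at least $\lambda$;
\item $v_b\in\{0,1\}$ and $p_b:=\Pr[v_b=1]<\lambda$;
\item $P:=\sum_{i=1}^n\Pr[v_i>0]<c_b/2$.
\end{enumerate}
\end{definition}

Let $\sigma$ be an ordering of $[n]$, and write $i\prec j$ if $i$ precedes $j$. The \emph{normal policy} for $\sigma$ opens boxes in this order and switches to the index policy at the first nonzero value. If it finds $n$ zeros, it takes $b$ closed. Put
\[
r_i=\Pr[v_i=0],\qquad R_i=\prod_{j\prec i}r_j,\qquad S_i=\{b\}\cup\{j:i\prec j\},
\]
and
\begin{equation}
\label{eq:loss}
\Loss(\sigma)=\sum_{i=1}^nR_i\,\E\bigl[\phi_{S_i}(\kappa_i)-\phi_{S_i}(v_i)\bigr].
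\end{equation}
The next lemma extends the payoff formula of~\cite{FLL23} for LCLRS3 instances. Its proof is in Appendix~\ref{app:hard}.

\begin{lemma}
\label{lem:normal}
In a dilute instance some normal policy is optimal, and
\[
\OPT=W([n]\cup\{b\})+c_b\prod_{i=1}^n r_i-\min_\sigma\Loss(\sigma).
\]
\end{lemma}

The first two terms can be computed in polynomial time. It therefore suffices to create a gap in the minimum loss.

\subsection{Reduction for Three Values}
\label{sec:three}

An input of 3-Partition consists of positive integers $s_1,\dots,s_{3m}\in(T/4,T/2)$ with sum $mT$. The question is whether they split into $m$ sets of sum $T$. This is $\NP$-hard even when $T$ is polynomial in $m$~\cite{GJ79}. In this subsection, hidden constants depend only on $\nu$.

Define the positive constants
\[
w=\frac{1-\nu}3,\quad p_b=\frac\nu2,\quad A=p_bw,\quad B=(1-p_b)w,\quad C=B+2A,\quad\theta=\frac B{4A}.
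\]
Let $\delta=\delta_0/(m^5T^3)$ for a sufficiently small rational constant $\delta_0>0$, and put
\[
p_j=\delta s_j,\quad X=\delta mT,\quad x_t=\delta tT,\quad a=\frac A{4m},\quad B'=B\prod_{j=1}^{3m}(1-p_j),\quad \pi_t=\frac{aA}{2C-B'-B'x_t}.
\]
The last denominator lies in $[4A,2C]$, so $\pi_t\le a/4$ and $\pi_t=\Omega(1/m)$. The instance has the following boxes.
\begin{center}
\begin{tabular}{llll}
\toprule
Box & $\Pr[v=1]$ & $\Pr[v=\nu]$ & Index\\
\midrule
$b$ & $p_b$ & $0$ & $\nu+2w$\\
item $j\in[3m]$ & $p_j$ & $p_j+\theta p_j^2$ & $\nu+w$\\
separator $t\in[m]$ & $\pi_t$ & $a-\pi_t$ & $\nu$\\
\bottomrule
\end{tabular}
\end{center}
A box with index $\tau$ is given the cost $(1-\tau)\Pr[v=1]$. Then $c_b=A$ and $P=A/4+O(X)$, so the instance is dilute with $\lambda=\nu$.

Given $\sigma$, let $I_t$ be the set of items before separator $t$, and let $\rho(t)\in[m]$ be the rank of $t$ among the separators. Write $p(I)=\sum_{j\in I}p_j$.

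\begin{lemma}
\label{lem:square}
There are polynomial-time computable numbers $L_0$ and $g_1<\dots<g_m$ such that, for every~$\sigma$,
\[
\Loss(\sigma)=L_0+\sum_{t=1}^m(1-a)^{\rho(t)-1}\Bigl(g_t+\frac{\pi_tB'}2\bigl(p(I_t)-x_t\bigr)^2\Bigr)+O(mX^3).
\]
\end{lemma}

The proof, in Appendix~\ref{app:hard}, is a second-order expansion. The term $\theta p_j^2$ cancels the dependence on $\sum_{j\in I_t}p_j^2$. A correction of the indices plays this role in~\cite{FLL23}.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $L^*=L_0+\sum_t(1-a)^{t-1}g_t$. If a partition exists, list its sets one after another and put separator $t$ after the $t$-th set. All squares vanish, and the loss is $L^*+O(mX^3)$.

Suppose no partition exists, and take any $\sigma$. The sets $I_t$ are prefixes of one ordering, so the equalities $p(I_t)=x_t$ for all $t$ would yield a partition. Hence $|p(I_t)-x_t|\ge\delta$ for some $t$. The rearrangement inequality gives $\sum_t(1-a)^{\rho(t)-1}g_t\ge\sum_t(1-a)^{t-1}g_t$. Since $(1-a)^m\ge\frac12$,
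\[
\Loss(\sigma)\ge L^*+\Omega(\delta^2/m)-O(mX^3).
\]
As $mX^3=\delta_0\delta^2/m$, a small $\delta_0$ leaves a gap of $\Omega(\delta^2/m)$. Now apply Lemma~\ref{lem:normal}.
\end{proof}

\subsection{Reduction for Two-Point Distributions}
\label{sec:twored}

We pass through two deterministic problems.

\begin{definition}[Interval ordering]
We are given intervals $[\tau_i,h_i]$ with rational endpoints $\tau_i<h_i$ and positive integer masses $m_i$. The goal is to order them so as to maximize
\[
\Gain=\sum_{i\prec j}m_im_j\,g(i,j),\qquad\text{where}\quad g(i,j)=2\tau_i-h_i+(\tau_j-h_i)_+.
\]
\end{definition}

Without the last term of $g$, sorting by $2\tau_i-h_i$ would be optimal, as in Smith's rule~\cite{Smi56}. With it, preferences can be cyclic. Of two disjoint intervals, the lower one should go first exactly when it is less than half as long as the upper one. So three disjoint intervals with lengths $2,3,5$, from bottom to top, form a cycle.

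\begin{lemma}
\label{lem:embed}
Take an interval ordering instance with total mass $M$ and $k'$ distinct right endpoints, contained in a segment of length $L\ge1$. In polynomial time one can compute a PNOI instance and rationals $\Gamma$ and $\mu\ge\Omega(L^{-3}M^{-6})$ such that
\[
|\OPT-\Gamma-\mu\max\Gain|\le\mu/8.
\]
The instance has supports $\{0,h_i\}$, values and costs in $[0,1]$, and at most $k'+2$ distinct values.
\end{lemma}

Each interval becomes a box with index $\tau_i$ and high value $h_i$, after rescaling. The calculation is in Appendix~\ref{app:hard}.

\begin{definition}[Chord placement]
There are \emph{slots} $1,\dots,T$, and each slot $t$ belongs to a \emph{track} $q(t)\in[d]$. Track $q$ has the \emph{key} $y_q=q(2q-1)$. A \emph{chord} is a pair $s<t$ of slots of one track, with no slot of that track between them.

Each \emph{token} $i$ has a chord $(s_i,t_i)$, a positive integer mass $m_i$ and an integer bonus $u_i$. Its track is $q_i=q(s_i)$. A \emph{placement} puts each token either \emph{early}, in slot $s_i$, or \emph{late}, in slot $t_i$. The goal is to maximize
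\[
\Score=\sum_{i\text{ early}}u_i+\sum_{i\prec j}m_im_j\,y_{q_i},
\]
where $\prec$ lists the tokens by increasing slot.
\end{definition}

Tokens in one slot have the same key, so their relative order does not affect the score.

\begin{lemma}
\label{lem:walls}
A chord placement instance with $d$ tracks can be turned into an interval ordering instance with at most $3d+2$ distinct right endpoints, and a rational $\Gamma$, such that
\[
|\max\Gain-\Gamma-\max\Score|\le1/8.
\]
The running time, the total mass and the length of the containing segment are polynomial in $T$, $d$, $\sum_im_i$ and $\max_i|u_i|$.
\end{lemma}

\begin{lemma}
\label{lem:chords}
Let $G$ be a graph with $n$ vertices and at least one edge, and let $2\le k\le n$. In time $n^{O(1)}$ one can compute a threshold $\Theta$ and a chord placement instance with $2k+2$ tracks, all of whose numbers are $n^{O(1)}$ in absolute value. If $G$ has a $k$-clique, then $\max\Score\ge\Theta$. Otherwise $\max\Score\le\Theta-1$.
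\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
Apply Lemmas~\ref{lem:chords}, \ref{lem:walls} and~\ref{lem:embed} in turn. The gap in $\OPT$ is at least $\mu/2$, which is inverse polynomial. The number of values is at most $3(2k+2)+2+2=6k+10$.
\end{proof}

\subsection{Correctness of the Two-Point Reduction}

It remains to prove Lemmas~\ref{lem:walls} and~\ref{lem:chords}.

\subsubsection{Walls}

\begin{proof}[Proof of Lemma~\ref{lem:walls}]
Let $D=2d+2$. For a track $q$ and $\ell\in\{0,\dots,D-1\}$, define
\[
\chi_q(\ell)=\begin{cases}+1&\text{if }\ell\in\{2q-2,\,2q+1\},\\-1&\text{if }\ell\in\{2q-1,\,2q\},\\0&\text{otherwise.}\end{cases}
\]
Then $\sum_\ell\chi_q(\ell)=0$. The function $x\mapsto\sum_\ell\chi_q(\ell)(x-\ell)_+$ is a trapezoid that equals $1$ on $[2q-1,2q]$ and vanishes outside $(2q-2,2q+1)$. Hence
\begin{equation}
\label{eq:trapezoid}
\sum_\ell\chi_{q'}(\ell)(x-\ell)_+=\one[q'=q]\qquad\text{for }x\in[2q-1,2q].
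\end{equation}

\emph{The bricks.} Between slots $t$ and $t+1$ we put \emph{wall} $t$. It consists of $D$ \emph{bricks}, with levels $\ell=D-1,D-2,\dots,0$ in this order. The brick of level $\ell$ has weight
\[
3+\chi_{q(t+1)}(\ell)-\chi_{q(t)}(\ell)\in\{1,\dots,5\},
\]
so each wall has total weight $3D$. Number the $J=D(T-1)$ bricks from left to right, and call this their \emph{natural order}.

Let $Z\ge100$ be an integer bounding $J$, the total token mass and all $|u_i|$. Put $\zeta=Z^{-4}$ and $\Lambda=Z^9$. Brick $j$, with weight $w_j$ and level $\ell$, gets mass $\Lambda w_j$ and the interval
\[
\Bigl[\tfrac12(K_j+\beta_j-D^2),\ \beta_j\Bigr],\qquad\text{where}\quad\beta_j=D\ell,\quad K_j=\zeta(J+1-j).
\]
Let $\bar K_t$ be the sum of $w_jK_j$ over wall $t$. Every $K_j$ in wall $t$ exceeds every $K_j$ in wall $t+1$ by at least~$\zeta$. Therefore
\begin{equation}
\label{eq:Kbar}
3D\zeta\le\bar K_t\le3DJ\zeta,\qquad\bar K_t-\bar K_{t+1}\ge3D\zeta.
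\end{equation}

\emph{The tokens.} For a token $i$ on track $q$, define $\eta_i$ and $\xi_i$ by
\begin{equation}
\label{eq:eta}
\sum_{t=s_i}^{t_i-1}(\eta_i-\bar K_t)=\frac{u_i}{\Lambda m_i},\qquad\xi_i=\frac{\eta_i}{6(D-q)}.
\end{equation}
Thus $\eta_i$ is within $\zeta$ of the average of $\bar K_{s_i},\dots,\bar K_{t_i-1}$. By~\eqref{eq:Kbar}, we have $0<\xi_i\le2J\zeta<1$ and
\begin{equation}
\label{eq:tilt}
\bar K_t-\eta_i\ge\zeta\ \text{ for }t<s_i,\qquad\bar K_t-\eta_i\le-\zeta\ \text{ for }t\ge t_i.
\end{equation}
The token keeps its mass $m_i$ and gets the interval
\[
[a_i,\ 2a_i-K_i+D^2],\qquad\text{where}\quad a_i=D(2q-1)+\xi_i,\quad K_i=y_q+2\xi_i.
\]
Its right endpoint is $(2D-q)(2q-1)+D^2$, which depends only on $q$. So there are at most $D+d=3d+2$ right endpoints, and all intervals lie in $[-D^2,3D^2]$.

Bricks have negative left endpoints and nonnegative right endpoints. Tokens have left endpoints below $D^2$ and right endpoints above $D^2$. Every interval satisfies $2\tau-h=K-D^2$. Hence
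\[
g(i,j)=-D^2+K_i+\one[i\text{ is a brick and }j\text{ is a token}]\,(a_j-\beta_i)_+.
\]
The term $-D^2$ contributes a constant to the gain, and we drop it.

\emph{Step 1: an optimal ordering has the bricks in natural order.} Pairs of tokens contribute a total in $[0,Z^4]$, since $K_i\le D^2$. Brick--token pairs contribute a total in $[0,10\Lambda Z^4]$. The natural order sorts the bricks by decreasing $K_j$, so it maximizes the contribution of every pair of bricks. Any other order inverts some pair and loses at least $\Lambda^2\zeta=\Lambda Z^5>11\Lambda Z^4$.

\emph{Step 2: an optimal ordering has each token in one of its two slots.} Let the bricks be in natural order, and let token $i$ of track $q$ come after exactly $z$ bricks. Up to a constant, its pairs with the bricks contribute $\Lambda m_i\Psi_i(z)$, where
\[
\Psi_i(z)=\sum_{j\le z}w_j\bigl(K_j+(a_i-\beta_j)_+-K_i\bigr).
\]
Slot $t$ is the position $z_t=D(t-1)$. We have $\sum_\ell(a_i-D\ell)_+=Dy_q+2q\xi_i$. Together with~\eqref{eq:trapezoid}, this shows that wall $t$ adds
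\[
\bar K_t+3(Dy_q+2q\xi_i)+D\bigl(\one[q(t+1)=q]-\one[q(t)=q]\bigr)-3D(y_q+2\xi_i)
\]
to $\Psi_i$. Summing over walls gives
\begin{equation}
\label{eq:Psi}
\Psi_i(z_t)=D\bigl(\one[q(t)=q]-\one[q(1)=q]\bigr)+\sum_{t'<t}(\bar K_{t'}-\eta_i).
\end{equation}
By~\eqref{eq:eta}, it follows that
\begin{equation}
\label{eq:bonus}
\Lambda m_i\bigl(\Psi_i(z_{s_i})-\Psi_i(z_{t_i})\bigr)=u_i.
\end{equation}

We claim that at every other position, $\Psi_i$ is at least $\zeta$ below its value at slot $s_i$ or at slot $t_i$. The other slots of track $q$ lie before $s_i$ or after $t_i$, so for them the claim follows from~\eqref{eq:tilt} and~\eqref{eq:Psi}. For the remaining positions, consider the integer-valued function
\[
\Psi^0(z)=\sum_{j\le z}w_j\bigl((D(2q-1)-\beta_j)_+-y_q\bigr).
\]
It differs from $\Psi_i$ by at most $5J(J\zeta+2\xi_i)\le25J^2\zeta\le\frac14$. The calculation above gives
\[
\Psi^0(z_t)=D\bigl(\one[q(t)=q]-\one[q(1)=q]\bigr).
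\]
Along a wall, the factor $(D(2q-1)-\beta_j)_+-y_q$ is nondecreasing. It starts at $-y_q<0$ and ends at $(D-q)(2q-1)>0$. So at a position strictly inside a wall, $\Psi^0$ is strictly smaller than at one of the two ends of that wall. Consequently $\Psi^0$ is maximal exactly at the slots of track $q$, and it is smaller by at least $1$ elsewhere. At those other positions $\Psi_i\le\Psi_i(z_{s_i})-\frac12$, which proves the claim.

Moving a misplaced token to the better of its two slots thus gains at least $\Lambda\zeta=Z^5$ on its pairs with bricks. It loses at most $Z^4$ on pairs of tokens.

\emph{Step 3: the gain of such an ordering.} An ordering as in Steps 1 and 2 defines a placement, and every placement arises in this way. Pairs of bricks contribute a constant. By~\eqref{eq:bonus}, brick--token pairs contribute a constant plus $\sum_{i\text{ early}}u_i$. Pairs of tokens contribute $\sum_{i\prec j}m_im_jy_{q_i}$, up to an error of at most $4J\zeta Z^2\le\frac18$. All the constants are explicit, and $\Gamma$ is their sum.
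\end{proof}

\subsubsection{From Chords to Cliques}

For a chord $e=(s_e,t_e)$, let $y_e$ be the key of its track. Write $e\ltimes f$ if $s_e<s_f<t_e<t_f$. We first show that tokens can simulate integer variables in a quadratic objective.

\begin{claim}
\label{clm:quad}
Fix chords with pairwise distinct endpoints. For each chord $e$, fix a nonempty finite set $X_e\subset\mathbb Z$ and positive integers $\mu_e,\lambda_e$. Let
\[
F(x)=\sum_{e\ltimes f}(y_e-y_f)\mu_e\mu_f\,x_ex_f-\sum_e\lambda_ex_e^2.
\]
One can put tokens on these chords and compute a constant $\Gamma$ with the following properties. Every placement determines an integer vector $x$ with $\min X_e\le x_e\le\max X_e$ and
\[
\Score\le\Gamma+F(x)-\sum_{e:\,x_e\notin X_e}\lambda_e.
\]
Every $x\in\prod_eX_e$ comes from a placement that attains equality. The masses and bonuses are polynomial in the given numbers.
\end{claim}

\begin{proof}
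Let $X_e=\{z_0<\dots<z_r\}$. Put $r$ tokens on $e$, the $l$-th with mass $\mu_e(z_l-z_{l-1})$. For a placement, let $E_e$ be the mass of the early tokens of $e$, and set $x_e=z_0+E_e/\mu_e$.

Pairs of tokens on one chord contribute a constant to the score. For two chords $e$ and $f$, the pairs contribute a constant plus $(y_e-y_f)N_{ef}$. Here $N_{ef}$ is the sum of $m_im_j$ over tokens $i$ on $e$ and $j$ on $f$ with $i\prec j$. It is affine in each of $E_e$ and $E_f$, and the coefficient of $E_eE_f$ is
\[
\one[s_e<s_f]-\one[s_e<t_f]-\one[t_e<s_f]+\one[t_e<t_f]=\one[e\ltimes f]-\one[f\ltimes e].
\]
So the pairs contribute the bilinear part of $F$, plus $\sum_eb_ex_e$ for explicit integers $b_e$, plus a constant.

Let $\psi_e(x)=-\lambda_ex^2-b_ex$, and give the $l$-th token of $e$ the bonus $\psi_e(z_l)-\psi_e(z_{l-1})$. By concavity, the bonus per unit of mass decreases with $l$. Hence $\psi_e(z_0)$ plus the bonus of the early tokens is at most the piecewise linear interpolation of $\psi_e$ through $X_e$, evaluated at $x_e$. Equality holds when the early tokens form a prefix. On $[z_{l-1},z_l]$, this interpolation equals
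\[
\psi_e(x)-\lambda_e(x-z_{l-1})(z_l-x),
\]
which is at most $\psi_e(x)-\lambda_e$ at integers outside $X_e$. Summing over the chords proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:chords}]
\emph{The constraints.} We write Clique as a system in which $k$ choices are copied from left to right, a standard device in parameterized reductions. Go through the pairs $\{i,j\}\subseteq[k]$ in any order, and create three variables for each. The first is an \emph{edge variable}, which assigns two adjacent vertices to $i$ and $j$. It is followed by two \emph{vertex variables}, one assigning a vertex to $i$ and one to $j$.

For each $i\in[k]$, the variables that assign a vertex to $i$ alternate between edge variables and vertex variables. Between every two consecutive ones, impose an \emph{$i$-constraint}: they must assign the same vertex to $i$. The system is satisfiable if and only if $G$ has a $k$-clique.

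Let $d=2k+2$ and $\Delta=ny_d$. Label the options of a vertex variable by $1,\dots,n$, and those of an edge variable by $\Delta,2\Delta,3\Delta,\dots$. Let $X_v$ be the set of labels of variable $v$.

\emph{The chords.} Each variable $v$ gets a chord, also called $v$. It lies on track $1$ for an edge variable and on track $k+2$ for a vertex variable. Each $i$-constraint gets two chords, $e^+$ on track $1+i$ and $e^-$ on track $k+2+i$.

Each variable $v$ owns a window of consecutive slots, and the windows follow the order of the variables. The window of $v$ contains, in this order:
\begin{enumerate}[(1)]
\item the left end of the chord $v$;
\item the right ends of the chords of the constraints that join $v$ to earlier variables;
\item the left ends of the chords of the constraints that join $v$ to later variables;
\item the right end of the chord $v$.
\end{enumerate}
Chords on the same track do not overlap, so all of these are valid chords. Variable chords do not cross one another. If $e$ is a chord of a constraint from $u$ to a later variable $v$, then $u\ltimes e\ltimes v$, and $e$ crosses no other variable chord. For such an $e$, put
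\[
\alpha_e=y_u-y_e,\qquad\beta_e=y_e-y_v,\qquad\ell_e(x)=\alpha_ex_u+\beta_ex_v.
\]
Let $X_e$ be the set of values of $\ell_e$ on the pairs of labels that satisfy the constraint.

The map $\ell_e$ is injective on $X_u\times X_v$. Indeed, $1\le|\alpha_e|,|\beta_e|<y_d$. So changing the label of the edge variable moves $\ell_e$ by at least $\Delta$, while changing that of the vertex variable moves it by a nonzero amount less than $\Delta$. A pair of labels therefore satisfies the constraint exactly when $\ell_e(x)\in X_e$.

\emph{A sum of squares.} The key of $e^+$ lies strictly between $y_u$ and $y_v$, and the key of $e^-$ exceeds both. So
\[
\omega_{e^+}=-\alpha_{e^-}\beta_{e^-}\qquad\text{and}\qquad\omega_{e^-}=\alpha_{e^+}\beta_{e^+}
\]
are positive integers, and
\begin{equation}
\label{eq:cancel}
\omega_{e^+}\alpha_{e^+}\beta_{e^+}+\omega_{e^-}\alpha_{e^-}\beta_{e^-}=0.
\end{equation}
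Let $H$ be a positive integer, to be fixed below. Apply Claim~\ref{clm:quad} with the following parameters for constraint chords $e$ and variable chords $v$:
\[
\mu_e=2\omega_e,\qquad\lambda_e=H\omega_e,\qquad\mu_v=H,\qquad\lambda_v=H\sum_{e:\,v\ltimes e}\omega_e\alpha_e^2+H\sum_{e:\,e\ltimes v}\omega_e\beta_e^2.
\]
All the $\lambda$'s are at least $H$. We obtain
\[
F(x)=-H\sum_{\text{constraint chords }e}\omega_e\bigl(x_e-\ell_e(x)\bigr)^2+F_0(x),
\]
where $F_0$ collects the crossings between two constraint chords. To check this, expand the squares: the products $x_ux_v$ cancel by~\eqref{eq:cancel}, and the other terms match those of $F$.

The function $F_0$ does not depend on $H$. Let $Y=n^{O(1)}$ be an integer bound on $|F_0|$ over the range of $x$, and set $H=2Y+1$.

If the system is satisfiable, take the labels of a solution and set $x_e=\ell_e(x)\in X_e$. The score is then at least $\Theta:=\Gamma-Y$. Suppose the system is unsatisfiable. Then in every placement, either some coordinate of $x$ lies outside its set, or some square is a positive integer. In both cases the score is at most $\Gamma-H+Y=\Theta-1$. Since $k\le n$, all the numbers are bounded by a fixed polynomial in $n$.
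\end{proof}

\section{Exact Algorithm for Two-Point Distributions}
\label{sec:alg}

We now prove Theorem~\ref{thm:two}(b), which also gives the easy half of Theorem~\ref{thm:dichotomy}. Box $i$ is \emph{high}, with value $h_i$, with probability $p_i\in(0,1)$. Otherwise it is \emph{low}, with value $l_i\le h_i$. For a deterministic box, take $l_i=h_i$ and $p_i=\frac12$.

\subsection{Removing the Low Values}

Put $\htau_i=h_i-c_i/p_i\le h_i$. We have $c_i\ge p_i(h_i-\tau_i)$, with equality if $\tau_i\ge l_i$. So $\htau_i\le\tau_i$, with equality if $\tau_i\ge l_i$. Define
\[
\hphi_S(y)=\E\max_{j\in S,\ j\text{ high}}(\htau_j-y)_+,
\]
where an empty maximum is $0$. Then
\begin{equation}
\label{eq:hat}
\hphi_S(y)\le\phi_S(y),\quad\text{with equality if }y\ge\min\{l_j,\tau_j\}\text{ for all }j\in S.
\end{equation}
The inequality holds because a high box has $\kappa_j=\tau_j\ge\htau_j$. Under the stated condition, a low box has $\kappa_j\le y$. Moreover, a box with $\tau_j>y$ has $\tau_j>l_j$, and hence $\htau_j=\tau_j$. This gives equality.

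For $b\in S$ and a sequence $\sigma$ of distinct boxes of $S-b$, define $\Val_S(\sigma;b)$ recursively by
\begin{equation}
\label{eq:val}
\Val_S(\emptyset;b)=\E v_b,\qquad
\Val_S(i\sigma;b)=p_i\bigl(\htau_i+\hphi_{S-i}(h_i)\bigr)+(1-p_i)\Val_{S-i}(\sigma;b).
\end{equation}
Consider the policy that opens the boxes of $\sigma$ in order and switches to the index policy at the first high box. If all of them are low, it takes $b$ closed. We have
\begin{equation}
\label{eq:step}
-c_i+p_iW(S-i,h_i)=p_i\bigl(\htau_i+\phi_{S-i}(h_i)\bigr),
\end{equation}
so by~\eqref{eq:hat} this policy earns at least $\Val_S(\sigma;b)$. Note also that enlarging $S$ cannot decrease $\Val_S(\sigma;b)$.

\begin{lemma}
\label{lem:val}
$U(S)=\max\{W(S),\ \max_{\sigma,b}\Val_S(\sigma;b)\}$.
\end{lemma}

\begin{proof}
The right side is attained or exceeded by a policy. For the other inequality we use induction on $|S|$, the case $S=\emptyset$ being trivial. In~\eqref{eq:bellman} with $y=0$, the terms $0$ and $\E v_i$ are at most the right side. Let $S'=S-i$. By Lemma~\ref{lem:structure}, the term for opening $i$ is
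\[
-c_i+\E\max\{W(S',v_i),U(S')\}.
\]
If $W(S',l_i)\ge U(S')$, this term is at most $W(S)$ by~\eqref{eq:W}. If $W(S',h_i)\le U(S')$, it is at most $U(S')$. In that case we apply the induction hypothesis and the monotonicity of $W$ and $\Val$ in the set of boxes.

The remaining case is $W(S',l_i)<U(S')<W(S',h_i)$. Here $U(S')>W(S')$, so by induction $U(S')=\Val_{S'}(\sigma;b)$ for some $\sigma$ and $b$. Also $h_i>\min\{l_j,\tau_j\}$ for every $j\in S'$. Otherwise some $\kappa_j$ would always be at least $h_i$, giving $W(S',h_i)=W(S')$. By~\eqref{eq:hat} and~\eqref{eq:step}, the term equals $\Val_S(i\sigma;b)$.
\end{proof}

\subsection{Sorting and Dynamic Programming}

Fix $b$, and let $S=[n]$. Extend $\sigma$ to an \emph{arrangement} by appending a marker $*$ and then the remaining boxes other than $b$, in any order. Let $f$ be the first element of the arrangement that is a high box or the marker. Let $M$ be the largest $\htau_j$ over all high boxes, including $b$ if it is high. Unrolling~\eqref{eq:val} and using $\htau_f\le h_f$ gives
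\begin{equation}
\label{eq:Y}
\Val_{[n]}(\sigma;b)=\E Y,\qquad\text{where}\quad Y=\begin{cases}\E v_b&\text{if }f=*,\\\htau_f+(M-h_f)_+&\text{otherwise.}\end{cases}
\end{equation}
We call this the value of the arrangement. Only $f$ depends on the arrangement; $M$ does not.

\begin{lemma}
\label{lem:exchange}
Suppose $h_i=h_j$ and $\htau_i\le\htau_j$. Consider an arrangement $A\,i\,B\,j\,C$, where $A,B,C$ are sequences and one of them contains the marker. Then one of the arrangements $A\,j\,i\,B\,C$ and $A\,B\,j\,i\,C$ has at least its value.
\end{lemma}

\begin{proof}
Denote the three values by $V$, $V_{\rm early}$ and $V_{\rm late}$, in the order of the statement, and let $h=h_i=h_j$. Define $f_0$ and $M_0$ like $f$ and $M$, but ignoring boxes $i$ and $j$. Set $M_0=-\infty$ if no other box is high. For $\tau\le h$, put
\[
Y^+(\tau)=\tau+(M_0-h)_+,\qquad
Y^-(\tau)=\begin{cases}\E v_b&\text{if }f_0=*,\\\htau_{f_0}+(\max\{M_0,\tau\}-h_{f_0})_+&\text{otherwise.}\end{cases}
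\]
If exactly one of $i,j$ is high and its $\htau$ equals $\tau$, these are the values of $Y$ when that box comes before $f_0$ and after $f_0$, respectively. The function $Y^+$ has slope $1$, and $Y^-$ has slope at most $1$. Therefore
\[
D(\tau)=\E\bigl[(Y^+(\tau)-Y^-(\tau))\,\one[f_0\in B]\bigr]
\]
is nondecreasing.

The early and late arrangements give the same $Y$ unless $f_0\in B$. Splitting according to whether $j$ is high, or $i$ is high and $j$ is low, we get
\[
V_{\rm early}-V_{\rm late}=p_jD(\htau_j)+p_i(1-p_j)D(\htau_i).
\]
Now compare the original arrangement with the late one. They give the same $Y$ if $i$ is low or $f_0\in A$. The event that $i$ is high and $j$ is low contributes $p_i(1-p_j)D(\htau_i)$ to the difference. If both are high, the difference is $Y^+(\htau_i)-Y^-(\htau_j)\le Y^+(\htau_j)-Y^-(\htau_j)$ when $f_0\in B$. It is $\htau_i-\htau_j\le0$ when $f_0\in C$. Hence
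\[
V-V_{\rm late}\le p_ip_jD(\htau_j)+p_i(1-p_j)D(\htau_i).
\]
If $D(\htau_j)\ge0$, the two displays give $V\le V_{\rm early}$. Otherwise $D(\htau_i)\le D(\htau_j)<0$, and $V\le V_{\rm late}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}(b)]
Fix $b$. Group the other boxes into at most $k$ lists by their high values, and sort each list by nonincreasing $\htau$, breaking ties in a fixed way.

Suppose an optimal arrangement disagrees with one of the lists. Then two boxes of that list are in the wrong order and have no box of that list between them. Applying Lemma~\ref{lem:exchange} to this pair keeps the arrangement optimal. It removes one inversion within the list and creates no inversion within any list. So some optimal arrangement agrees with every list.

In this arrangement, each box of $\sigma$ is the first remaining box of its list. Every set $S$ met in~\eqref{eq:val} is therefore obtained by deleting a prefix from each list. For lists of lengths $n_1,\dots,n_k$, the number of such sets is $\prod_c(n_c+1)\le(1+n/k)^k$. On these sets we evaluate
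\[
\Val^*(S)=\max\Bigl\{\E v_b,\ \max_i\Bigl(p_i\bigl(\htau_i+\hphi_{S-i}(h_i)\bigr)+(1-p_i)\Val^*(S-i)\Bigr)\Bigr\},
\]
where $i$ ranges over the first remaining boxes of the lists. Each $\hphi_S(y)$ is computed by sorting the $\htau_j$, and all the numbers have polynomial length.

Repeat this for every $b$, and compare the best result with $W([n])$. By Lemma~\ref{lem:val}, the larger of the two is $\OPT$, and the corresponding policy attains it.
\end{proof}

\section{Conclusion and Open Problems}

Over a fixed finite set of values, PNOI is polynomial for two-point distributions and strongly $\NP$-hard as soon as three points are allowed. Over arbitrary values, two points already suffice for strong $\NP$-hardness. In both hard cases, the known PTASs cannot be made fully polynomial unless $\PP=\NP$.

Our bounds for two-point distributions with $k$ values determine the exponent up to a constant factor, and we do not know the best constant. Both reductions also use one box that costs much more than the others. It would be interesting to know whether PNOI remains hard when all inspection costs are equal.

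\appendix

\section{Omitted Proofs from Section~\ref{sec:prelim}}
\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
Clearly $U(S,y)$ is at least the right side. For the converse we use induction on $|S|$ and bound each term of~\eqref{eq:bellman}. We have $y\le W(S,y)$ and $\E v_i\le U(S)$. For the term that opens $i$, let $S'=S-i$.

If $W(S',y)\ge U(S')$, induction gives $U(S',z)=W(S',z)$ for all $z\ge y$. The term is then at most $W(S,y)$ by~\eqref{eq:W}. Otherwise $U(S',y)=U(S')$, and monotonicity gives $U(S',\max\{y,v_i\})=U(S',v_i)$. The term is then at most $U(S)$.
\end{proof}

\paragraph{From a Gap to Strong $\NP$-Hardness.}
Take an instance produced for Theorem~\ref{thm:three} or~\ref{thm:clique}, and let $n$ be its number of boxes. Round the costs down, and the probabilities of nonzero values up, to multiples of $1/Q$. For Theorem~\ref{thm:clique}, also round the values up. For Theorem~\ref{thm:three}, keep the values and let $Q$ be a multiple of the denominator of $\nu$.

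Every execution has payoff in $[-n,1]$, and rounding the costs and values changes it by $O(n/Q)$. The joint law of the outcomes moves by $O(n/Q)$ in total variation. So the expected payoff of every policy, and hence $\OPT$, changes by $O(n^2/Q)$. A polynomially large $Q$ therefore preserves half of the gap, and it allows the threshold to be rounded too.

Rounding increases neither the support sizes nor the number of distinct values. For a large enough polynomial $Q$, it also preserves the LCLRS3 conditions listed after Theorem~\ref{thm:three}.

\section{Omitted Proofs from Section~\ref{sec:hardness}}
\label{app:hard}

\begin{proof}[Proof of Lemma~\ref{lem:normal}]
Indices are nonnegative, so each cost is at most the corresponding mean. In particular $P<c_b\le p_b<\lambda$, and all means are below $\lambda$. Once a nonzero value has been seen, no closed box is worth taking, and the index policy is optimal. It remains to describe an optimal deterministic policy along the branch on which it sees only zeros.

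If the policy opens every box on this branch, it does at least as well by taking the last one closed. So we may assume the branch ends by taking a closed box $j$. Suppose another box $i$ is still closed at that point. Opening $i$ and then taking the better of $v_i$ and the closed box $j$ changes the payoff by $\E(v_i-\E v_j)_+-c_i$. This is nonnegative because $\tau_i\ge\lambda>\E v_j$. We may therefore assume that $j$ is the only closed box at the end of the branch.

Paying $c_j$ there would give a policy with obligatory inspection. So the payoff is at most $W([n]\cup\{b\})+c_j$. If $j\ne b$, this is at most $(p_b-c_b+P)+P<p_b$, which is worse than taking $b$ immediately. Hence $j=b$, and the policy is normal.

The payoff of the normal policy for $\sigma$ is
\[
\sum_iR_i\bigl(\E[W(S_i,v_i)\one[v_i>0]]-c_i\bigr)+p_b\prod_ir_i.
\]
We have $c_i=\E[v_i-\kappa_i]$, and $\kappa_i=0$ exactly when $v_i=0$. Also $W(S_i\cup\{i\})=\E\,W(S_i,\kappa_i)$. Therefore
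\[
\E[W(S_i,v_i)\one[v_i>0]]-c_i=W(S_i\cup\{i\})-r_iW(S_i)-\E[\phi_{S_i}(\kappa_i)-\phi_{S_i}(v_i)].
\]
After multiplication by $R_i$, the $W$-terms telescope to $W([n]\cup\{b\})-W(\{b\})\prod_ir_i$. Since $W(\{b\})=p_b-c_b$, the formula follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:square}]
We have $\kappa_i=v_i$ unless $v_i=1$, and $\phi_S(1)=0$. So box $i$ contributes $R_i\Pr[v_i=1]\,\phi_{S_i}(\tau_i)$ to~\eqref{eq:loss}. For a set $S$ that contains $b$,
\[
\phi_S(\nu+w)=A,\qquad\phi_S(\nu)=C-B\prod_{\text{items }j\in S}(1-p_j).
\]
For a prefix $I$ of the ordering of the items, let
\[
\Lambda(I)=\sum_{j\in I}p_j\prod_{\text{items }j'\prec j}r_{j'},\qquad Q(I)=\prod_{j\in I}r_j,\qquad Q'(I)=\prod_{j\in I}\frac{r_j}{1-p_j}.
\]
If $z$ separators precede item $j$, they contribute to $R_j$ the factor
\[
(1-a)^z=(1-a)^m+\sum_{t:\,j\in I_t}a(1-a)^{\rho(t)-1}.
\]
Consequently
\[
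\Loss(\sigma)=(1-a)^mA\,\Lambda([3m])+\sum_t(1-a)^{\rho(t)-1}f_t,
\]
where
\[
f_t=aA\,\Lambda(I_t)+\pi_t\bigl(C\,Q(I_t)-B'Q'(I_t)\bigr).
\]

Write $x=p(I)\le X$ and $x'=\sum_{j\in I}p_j^2\le X^2$. We have $r_j=1-2p_j-\theta p_j^2$ and $r_j/(1-p_j)=1-p_j-(\theta+1)p_j^2+O(p_j^3)$. The sum of $p_jp_{j'}$ over unordered pairs in $I$ is $(x^2-x')/2$. Hence
\begin{align*}
\Lambda(I)&=x-x^2+x'+O(X^3),\\
Q(I)&=1-2x+2x^2-(\theta+2)x'+O(X^3),\\
Q'(I)&=1-x+\tfrac12x^2-(\theta+\tfrac32)x'+O(X^3).
\end{align*}
In particular, the first term of the loss is $L_0+O(X^3)$, where $L_0=(1-a)^mA\,(X-X^2+\sum_jp_j^2)$.

Now take $I=I_t$ and substitute $aA=\pi_t(2C-B'-B'x_t)$. The products $x_tx^2$ and $x_tx'$ are $O(X^3)$, so
\[
f_t=\pi_t\Bigl(C-B'-B'x_tx+\frac{B'}2x^2+\Bigl(\frac{B'}2-\theta(C-B')\Bigr)x'\Bigr)+O(X^3).
\]
Since $B'=B+O(X)$ and $\theta(C-B)=B/2$, the coefficient of $x'$ is $O(X)$. That term is therefore $O(X^3)$ as well. Completing the square gives
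\[
f_t=g_t+\frac{\pi_tB'}2(x-x_t)^2+O(X^3),\qquad g_t=aA\,\frac{C-B'-B'x_t^2/2}{2C-B'-B'x_t}.
\]
The derivative of the last fraction with respect to $x_t$ has the sign of $C-B'-O(X)\ge2A-O(X)$. This is positive when $\delta_0$ is small, so $g_1<\dots<g_m$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:embed}]
Map the segment affinely and increasingly onto $[\frac58,\frac78]$. This multiplies the gain by $1/(4L)$ and adds a constant. Below, $\tau_i$, $h_i$ and $g$ refer to the rescaled intervals, while $\Gain$ refers to the original ones.

Let $\delta=\delta_0/(LM^3)$ for a small absolute constant $\delta_0$. Box $i$ has value $h_i$ with probability $p_i=\delta m_i$ and value $0$ otherwise. Its cost is $p_i(h_i-\tau_i)$, so its index is $\tau_i$. Box $b$ has $p_b=\frac12$ and $c_b=\frac1{16}$, so its index is $\frac78$. Then $P=\delta M<\frac1{32}$, and the instance is dilute with $\lambda=\frac58$.

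Box $i$ contributes
\[
R_i\,p_i\int_{\tau_i}^{h_i}\Pr\Bigl[\max_{j\in S_i}\kappa_j>t\Bigr]\,dt
\]
to the loss. For $0\le t<\frac78$,
\[
\Pr\Bigl[\max_{j\in S_i}\kappa_j>t\Bigr]=\frac12+\frac12\sum_{j\succ i}p_j\one[\tau_j>t]+O(P^2),\qquad
R_i=1-P+p_i+\sum_{j\succ i}p_j+O(P^2).
\]
Therefore
\begin{align*}
2\,\Loss(\sigma)={}&\sum_ip_i(1-P+p_i)(h_i-\tau_i)\\
&+\sum_{i\prec j}p_ip_j\bigl(h_i-\tau_i+(\tau_j-\tau_i)_+-(\tau_j-h_i)_+\bigr)+O(P^3).
\end{align*}
The first sum does not depend on $\sigma$. In the second, the expression in parentheses equals $\max\{\tau_i,\tau_j\}-g(i,j)$, and the maximum is symmetric in $i$ and $j$. So, with $\mu=\delta^2/(8L)$ and an explicit constant $\Gamma'$,
\[
\Loss(\sigma)=\Gamma'-\mu\,\Gain(\sigma)+O(\delta^3M^3).
\]
The error is $O(\delta_0\mu)$, which is at most $\mu/8$ for small $\delta_0$. Lemma~\ref{lem:normal} completes the proof.
\end{proof}

\end{document}
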